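\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\Large Atoms and defect measures for the 2D Keller-Segel system: a short proof.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This note concerns the parabolic-elliptic Keller-Segel system
\begin{gather}
\partial_t u=\Delta u-\nabla\cdot(u\nabla v),\qquad
-\Delta v=u-\frac1{|\Omega|}\int_\Omega u\qquad\text{in }\Omega, \label{KS1}\\
\partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0. \label{KS2}
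\end{gather}
Here $\Omega\subset\mathbb R^2$ is a bounded domain of class $C^4$, and $u_0\ge0$ is bounded, with mass $M>0$.

Solutions may blow up in finite time \cite{JL}. For a closely related system, Senba and Suzuki \cite{SS} showed that Dirac masses then form at finitely many points. Their main tool is a symmetrization of the drift term, which bounds the rate of change of the local mass.

To continue past blow-up one regularizes the system and passes to the limit. Vel\'azquez \cite{V} described one such limit by matched asymptotics. Poupaud \cite{P} and Dolbeault and Schmeiser \cite{DS} constructed limits whose equation contains a defect measure, and in \cite{DS} the defect was computed for atoms that move smoothly. Luckhaus, Sugiyama and Vel\'azquez \cite{LSV} treated two regularizations of \eqref{KS1}--\eqref{KS2} with no assumption on the motion of the atoms. Their main theorem \cite[Section 9]{LSV} identifies the defect: at almost every time it equals $8\pi$ times the singular part of the quantity that diffuses. This identity is what separates the two regularizations. Its proof rests on a curvature expansion of the Green's function, on continuity estimates for the singular set, and on an iteration that follows an atom through density points in time. The case of boundary atoms is sketched. Chen, Li and Wang \cite{CLW} later showed, by a blow-up argument, that limits of solutions of the \emph{unregularized} system have atoms of mass $8\pi$.

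We give a short proof of the theorem of \cite{LSV} (Theorem \ref{main} below), for both regularizations and including boundary atoms. No result of \cite{LSV} is used. The proof has three steps.
\begin{itemize}
\item In conformal coordinates, extended by reflection across the boundary, the equation reads $\partial_t u=\operatorname{div}\operatorname{div}T-\operatorname{div}F$.
\item $T$ and $F$ are bounded as measures, uniformly in time and in the regularization parameter.
\item For any such equation, at almost every time, $T$ vanishes at the atoms of the solution. This follows by testing the product of the solution with itself near the diagonal, so no atom has to be followed in time.
\end{itemize}
The theorem is the trace of the last statement.

Several ingredients are borrowed. Symmetrization and conformal flattening are used in \cite{SS}. Writing a pair interaction as a stress carried by segments goes back to Irving and Kirkwood \cite{IK}. The $L^2$ estimates are variants of those in \cite{JL,SS,LSV} and, for nonlinear diffusion, in \cite{K,CC}. Two-particle test functions were used by Fournier and Tardy \cite{FT} to exclude atoms for subcritical mass. We have not found Lemma \ref{key}, or this way of identifying the defect, in the literature.

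The note is organized as follows. Section 2 recalls the regularizations, Section 3 derives the divergence form, and Section 4 contains two $L^2$ estimates. Section 5 constructs the limits and the defect measures. Section 6 states and proves the theorem. Section 7, which is a complement, deduces that the two limits are different measures.

\section{The regularized problems.}

Both regularizations have the form
\begin{equation}\label{R}
\partial_t u=\Delta p-\nabla\cdot(q\nabla v),\qquad -\Delta v=q-\bar q,\qquad
\bar q=\frac1{|\Omega|}\int_\Omega q,
\end{equation}
with the conditions \eqref{KS2} and $\int_\Omega v=0$. For $0<\eps\le\frac12$ they are
\begin{align*}
&\text{(I)}&& p=u, && q=\int_0^u\min\{1,(\eps^{-1}-s)_+\}\,ds,\\
&\text{(II)}&& p=u+\eps u^{7/6}, && q=u.
\end{align*}
As in \cite{LSV}, we start from the global classical solutions of these problems. They are nonnegative and have mass $M$. In both cases
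\begin{equation}\label{pq}
0\le q\le u\le p,\qquad p-q\le2\eps(1+u^2),\qquad 1\le p'(u)\le1+u^{1/6}.
\end{equation}
The letters $c,C$ denote positive constants independent of $\eps$ and $t$. The standard estimate for the Neumann problem with $L^1$ data gives
\begin{equation}\label{v}
\|v(\cdot,t)\|_{W^{1,3/2}(\Omega)}\le C.
\end{equation}

\section{A divergence form of the equation, up to the boundary.}

\subsection{Charts.}

Let $B$ be the unit disc and $D=B_{1/2}(0)$. To each $x_0\in\bar\Omega$ we attach a map $\Phi:B\to\bar\Omega$ with $\Phi(0)=x_0$. If $x_0\in\Omega$, let $\Phi(z)=x_0+rz$ with $r$ small.

If $x_0\in\partial\Omega$, we use the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}: a conformal map of a disc onto a Jordan domain of class $C^{3,\alpha}$ extends to a $C^3$ diffeomorphism of the closures. Apply it to a Jordan subdomain of $\Omega$ that coincides with $\Omega$ near $x_0$. This gives a conformal $C^3$ diffeomorphism $\Phi$ from the closed upper half disc onto a neighbourhood of $x_0$ in $\bar\Omega$, under which the diameter corresponds to $\partial\Omega$. Extend it by $\Phi(\bar z)=\Phi(z)$.

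In both cases $\lambda=|\det D\Phi|$ is Lipschitz and bounded below by a positive constant. We fix finitely many charts such that the sets $\Phi(D)$ cover $\bar\Omega$.

The \emph{lift} $\tilde m$ of a measure $m$ on $\bar\Omega$ is the sum of its images under the one or two branches of $\Phi^{-1}$. Measures on $\bar\Omega\times\bar\Omega$ are lifted in each variable. Lifting preserves weak convergence against compactly supported functions. The lift of $g\,dx$ is $\lambda\,(g\circ\Phi)\,dz$, and
\begin{equation}\label{n}
\tilde m(\{z\})=n\,m(\{\Phi(z)\}),\qquad
n=\begin{cases}1&\text{if }\Phi(z)\in\Omega,\\2&\text{if }\Phi(z)\in\partial\Omega.\end{cases}
\end{equation}

\subsection{The stress tensor.}

Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}(0)$. Let $\ell_{z,w}$ be the uniform probability measure on the segment $[z,w]$, with $\ell_{z,z}=\delta_z$. Put $e=(z-w)/|z-w|$ and $Q=\chi\lambda\,(q\circ\Phi)$, and define the matrix valued measure
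\begin{equation}\label{A}
A^\eps_t=\frac1{4\pi}\iint\frac{e\otimes e}{\lambda(z)}\,\ell_{z,w}\;Q(z,t)Q(w,t)\,dz\,dw .
\end{equation}
Its total variation is at most $C$.

\begin{lemma}\label{stress}
There are vector fields $F^\eps_t$ with $\|F^\eps_t\|_{L^1(D)}\le C$ such that, for all $\varphi\in C_c^2(D)$,
\begin{equation}\label{div}
\frac d{dt}\int\varphi\,d\tilde u=\int\frac{\Delta\varphi}{\lambda}\,d\tilde p
-\int\nabla^2\varphi:dA^\eps_t+\int\nabla\varphi\cdot F^\eps_t\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Let $V=v\circ\Phi$ and $X=\nabla\varphi/\lambda$. By conformal invariance and the Neumann conditions, \eqref{R} becomes
\[
\frac d{dt}\int\varphi\,d\tilde u=\int\frac{\Delta\varphi}{\lambda}\,d\tilde p+\int Q\,X\cdot\nabla V\,dz,
\qquad -\Delta V=\lambda\,(q\circ\Phi-\bar q)\ \text{ in }B .
\]
The function $R=V+\frac1{2\pi}\log|\cdot|*Q$ is bounded in $L^1(B)$ by \eqref{v}, and $\Delta R=\lambda\bar q$ is bounded in $B_{3/4}(0)$. Hence $|\nabla R|\le C$ in $D$. Symmetrization gives
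\[
\int Q\,X\cdot\nabla V=\int Q\,X\cdot\nabla R
-\frac1{4\pi}\iint\frac{(X(z)-X(w))\cdot e}{|z-w|}\,Q(z)Q(w)\,dz\,dw .
\]
The kernel in the last integral equals
\[
\frac1{\lambda(z)}\int e\cdot\nabla^2\varphi\,e\;d\ell_{z,w}
+\frac{\lambda(z)^{-1}-\lambda(w)^{-1}}{|z-w|}\;e\cdot\nabla\varphi(w).
\]
The first term produces $A^\eps_t$. The coefficient in the second is bounded, because $1/\lambda$ is Lipschitz. That term and the term with $\nabla R$ define $F^\eps_t$, and $|F^\eps_t|\le CQ$.
\end{proof}

\section{Two $L^2$ estimates.}

Let $\eta\in C^\infty(\bar\Omega)$ with $0\le\eta\le1$. Put $U=u\eta^4$ and $E(u)=\int_0^uq(s)\,ds$, so that $0\le E\le u^2/2$. We test \eqref{R} with $u\eta^8$, using
\begin{gather*}
\nabla u\cdot\nabla(u\eta^8)=|\nabla U|^2-u^2|\nabla\eta^4|^2,\\
\int q\nabla v\cdot\nabla(u\eta^8)=\int\eta^8E\,(q-\bar q)+\int(uq-E)\nabla v\cdot\nabla\eta^8 .
\end{gather*}
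No boundary condition on $\eta$ is needed. With $y=\int U^2$ and $J=\int u^3\eta^8$ we obtain
\begin{equation}\label{L2}
\frac{y'}2+\int p'(u)|\nabla U|^2\le\frac J2+16\int p'(u)u^2\eta^6|\nabla\eta|^2+8\int u^2\eta^7|\nabla\eta||\nabla v| .
\end{equation}

\subsection{A global estimate.}

\begin{lemma}\label{global}
For both regularizations, $\int_\Omega p\,dx\le C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Only (II) needs a proof. With $\eta=1$, \eqref{L2} gives $y'+2\eps\int u^{1/6}|\nabla u|^2\le\int u^3$. The embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$, applied to $u^{19/12}$, and the Cauchy--Schwarz inequality give
\[
\int u^{19/6}\le CM\int\big(u^{1/6}|\nabla u|^2+u^{13/6}\big).
\]
We absorb the last term by Young's inequality and find
\[
y'+c\,\eps\int u^{19/6}\le\int u^3+C.
\]
The inequality $s^3+s^2\le cs^{19/6}+Cs$, taken at $s=\eps^6u$, reads
\[
u^3+\eps^{-6}u^2\le c\,\eps u^{19/6}+C\eps^{-12}u .
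\]
Thus $y'+\eps^{-6}y\le C\eps^{-12}$, and so $y\le C\eps^{-6}$. By H\"older's inequality, $\eps\int u^{7/6}\le(\eps^6y)^{1/6}M^{5/6}\le C$.
\end{proof}

\subsection{A local estimate.}

\begin{lemma}\label{local}
There is $m_0>0$, depending only on $\Omega$, with the following property for both regularizations. If $\int_{\operatorname{supp}\eta}u\,dx\le m_0$ for $t_1<t<t_2$, then
\[
\int u^2\eta^8\,dx\le C_\eta\big(1+(t-t_1)^{-2}\big),\qquad t_1<t<t_2 .
\]
\end{lemma}

\begin{proof}
Since $6\ge8\cdot\frac{13}{18}$, Young's inequality gives, for every $\delta>0$,
\begin{equation}\label{Y}
y\le\int(u^2+u^{13/6})\eta^6\le\delta J+C_\delta .
\end{equation}
By H\"older's inequality, \eqref{v} and the embedding $H^1\subset L^{21}$,
\[
\int u^2\eta^7|\nabla v|=\int U^{7/4}u^{1/4}|\nabla v|
\le\|U\|_{L^{21}}^{7/4}M^{1/4}\|\nabla v\|_{L^{3/2}}\le C\|U\|_{H^1}^{7/4}.
\]
As $\frac74<2$, we deduce from \eqref{pq}, \eqref{L2} and \eqref{Y} that
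\[
\frac{y'}2+\frac12\int|\nabla U|^2\le J+C_\eta .
\]
Now apply $W^{1,1}\subset L^2$ to $u^{3/2}\eta^4$, whose gradient is $\frac32u^{1/2}\nabla U-\frac12u^{3/2}\nabla\eta^4$. By Cauchy--Schwarz,
\[
J\le C_\Omega m_0\int|\nabla U|^2+C_\eta\int u^2\eta^6,
\]
where $C_\Omega$ depends only on $\Omega$. For $m_0=1/(8C_\Omega)$, this and \eqref{Y} give $J\le\frac14\int|\nabla U|^2+C_\eta$. Hence $\frac12y'+J\le C_\eta$. Since $y\le CJ^{2/3}$, we have $y'+cy^{3/2}\le C_\eta$, which implies the claim.
\end{proof}

\section{Passing to the limit $\eps\to0$.}

From now on the regularized quantities carry a superscript $\eps$. A family of measures on a compact metric space $K$, with total variation bounded uniformly in $t$, is an element of the dual of $L^1(0,\infty;C(K))$. Unless stated otherwise, convergence means weak-$*$ convergence in this dual. Limits are then measurable families indexed by $t$. We pass to subsequences without changing notation.

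\subsection{Structure of the limit measures.}

\begin{proposition}\label{limit}
Every sequence $\eps\to0$ has a subsequence along which $u^\eps(\cdot,t)\rightharpoonup\mu_t$ locally uniformly in $t\ge0$, and
\[
p^\eps\rightharpoonup\mu^+_t,\qquad q^\eps\rightharpoonup\mu^-_t,\qquad
q^\eps(x,t)q^\eps(y,t)\rightharpoonup\omega_t .
\]
The family $\mu_t$ is weakly continuous and has mass $M$. The set $S=\{(x,t):\mu_t(\{x\})\ge m_0\}$ is closed, and each section $S_t$ has at most $M/m_0$ points. For a.e.\ $t$,
\begin{equation}\label{dec}
\mu_t=\sum_{x\in S_t}\alpha_t(x)\delta_x+u(\cdot,t)\,dx,\qquad
\mu_t^\pm=\sum_{x\in S_t}\beta_t^\pm(x)\delta_x+u(\cdot,t)\,dx,
\end{equation}
and the restriction of $\omega_t$ to the diagonal is $\sum_{x\in S_t}\gamma_t(x)\delta_{(x,x)}$, where
\begin{equation}\label{ineq}
\beta^-\le\alpha\le\beta^+,\qquad(\beta^-)^2\le\gamma\le\alpha\beta^- .
\end{equation}
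In case {\rm(I)} $\beta^+=\alpha$, and in case {\rm(II)} $\beta^-=\alpha$.

In $(\Omega\times(0,\infty))\setminus S$ the function $u$ is $C^\infty$ in $x$, and it is locally Lipschitz in $t$ together with its $x$-derivatives. There it solves $\partial_tu=\Delta u-\nabla\cdot(u\nabla v)$, where $v(\cdot,t)$ is the Neumann potential of $\mu_t^-$.
\end{proposition}

\begin{proof}
By Lemmas \ref{stress} and \ref{global}, $\int\varphi\,d\tilde u^\eps$ is Lipschitz in $t$, uniformly in $\eps$, for each $\varphi\in C_c^2(D)$. By density and a partition of unity, $\int\zeta u^\eps$ is equicontinuous in $t$ for each $\zeta\in C(\bar\Omega)$. The Arzel\`a--Ascoli theorem gives $\mu_t$, and weak-$*$ compactness gives $\mu_t^\pm$ and $\omega_t$. Clearly $\mu^-_t\le\mu_t\le\mu^+_t$ and $\omega_t\le\mu_t\otimes\mu_t$.

Let $(x_0,t_0)\notin S$. Choose a continuous $\zeta\ge0$, equal to $1$ near $x_0$, with $\int\zeta\,d\mu_{t_0}<m_0$. Then $\int\zeta\,d\mu_t<m_0$ and $\int\zeta u^\eps<m_0$ for $t$ near $t_0$ and $\eps$ small. So $S$ is closed. If $t_0>0$, Lemma \ref{local} bounds $u^\eps$ in $L^\infty_tL^2_x$ near $(x_0,t_0)$. In that neighbourhood $\mu_t$ has a density $u$, and $p^\eps-q^\eps\to0$ in $L^\infty_tL^1_x$ by \eqref{pq}. This proves \eqref{dec}.

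For continuous $\zeta\ge0$ we have $(\int\zeta q^\eps)^2\le\int\zeta q^\eps\int\zeta u^\eps$. By convexity and the uniform convergence of $\int\zeta u^\eps$,
\[
\Big(\int\zeta\,d\mu_t^-\Big)^2\le\iint\zeta(x)\zeta(y)\,d\omega_t\le\int\zeta\,d\mu_t^-\int\zeta\,d\mu_t .
\]
By separability this holds for a.e.\ $t$ and all $\zeta$ at once. Letting $\zeta$ decrease to the indicator of a point gives \eqref{ineq}. The diagonal part of $\omega_t$ is carried by the atoms of $\mu_t$, since $\omega_t\le\mu_t\otimes\mu_t$.

Finally, work near an interior point outside $S$. There $\nabla v^\eps\rightharpoonup\nabla v$ weakly-$*$ in $L^\infty_tH^1_x$, while $u^\eps\to u$ in $C_tH^{-1}_x$ and $q^\eps-u^\eps\to0$ in $L^\infty_tL^{3/2}_x$. Hence $q^\eps\nabla v^\eps\rightharpoonup u\nabla v$, and $u$ solves the equation. Its regularity follows by the usual bootstrap. We start from $u\nabla v\in L^\infty_tL^{3/2}_x$. The localized Duhamel formula, alternated with interior estimates for $-\Delta v=u-\mu_t^-(\bar\Omega)/|\Omega|$, gives $u\in L^\infty_tL^4_x$, then $u\in L^\infty_tC^{1/4}_x$, and then $u\in L^\infty_tC^k_x$ for every $k$. The equation bounds the time derivatives.
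\end{proof}

\begin{remark}\rm
In \cite{LSV} the singular set is defined by a small lower bound on time averages of $\mu_t(B_\rho(x))$. By weak continuity this is a lower bound on $\mu_t(\{x\})$. Corollary \ref{cor} shows that all thresholds in $(0,4\pi]$ give the same $S_t$ for a.e.\ $t$. Also, $u$ is stated in \cite{LSV} to be $C^\infty$ in $(x,t)$. We claim smoothness only in $x$, since the field of the atoms is not known to be smooth in $t$. Theorem \ref{main} does not involve this point.
\end{remark}

\subsection{The defect measures.}

We recall the definitions from \cite[Section 8]{LSV}. Let $\theta$ be a cutoff function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Near $\partial\Omega$ let $\tau(y)=y+(2d+hd^2)\nu$, where $d$ is the distance from $y$ to $\partial\Omega$, and $h$, $\nu$ are the curvature and the outer normal of the level curve of $d$. The measures $\hat\mu_t$ and $\hat\mu_{b,t}$ are the limits, as $\eps\to0$ and then $\delta\to0$, of images of
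\[
\theta\Big(\frac{|x-y|}\delta\Big)q^\eps(x,t)q^\eps(y,t)\,dx\,dy
\quad\text{and}\quad
\theta\Big(\frac{|x-\tau(y)|}\delta\Big)q^\eps(x,t)q^\eps(y,t)\,dx\,dy .
\]
The first is mapped to $\bar\Omega\times S^1$ by $(x,\frac{x-y}{|x-y|})$. The second is mapped to a bundle over $\partial\Omega$ with compact fibre $\mathcal M$, the base point being the projection of $\frac{x+y}2$ on $\partial\Omega$. The fibre coordinates are integrated out in the theorem, so we do not need them. In case (I) these measures are called $\hat\mu^-$ and $\hat\mu_b^-$ in \cite{LSV}.

For $x,y\in\bar\Omega$ we have $x=\tau(y)$ only if $x=y\in\partial\Omega$. As $\delta\to0$, the two cutoffs therefore tend to the indicators of $\{x=y\}$ and $\{x=y\in\partial\Omega\}$. By dominated convergence with respect to $\omega_t\,dt$,
\begin{equation}\label{marg}
\int_{S^1}d\hat\mu_t(\cdot,e)=\sum_{x\in S_t}\gamma_t(x)\delta_x,\qquad
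\int_{\mathcal M}d\hat\mu_{b,t}(\cdot,\sigma)=\sum_{x\in S_t\cap\partial\Omega}\gamma_t(x)\delta_x .
\end{equation}

\subsection{The limit problem.}

In each chart we may assume that $A^\eps_t\rightharpoonup A_t$ and $F^\eps_t\rightharpoonup F_t$. Then \eqref{div} gives, for $\varphi\in C_c^2(D)$,
\begin{equation}\label{lim}
\frac d{dt}\int\varphi\,d\tilde\mu_t=\int\nabla^2\varphi:dT_t+\int\nabla\varphi\cdot dF_t,
\qquad T_t=\lambda^{-1}\tilde\mu^+_t\,I-A_t .
\end{equation}
The direction $e$ in \eqref{A} is discontinuous on the diagonal, but $\tr(e\otimes e)=1$, and $\ell_{z,w}$ is weakly continuous in $(z,w)$. So we can pass to the limit in the trace. For a.e.\ $t$,
\begin{equation}\label{trace}
\tr T_t=\frac2\lambda\,\tilde\mu_t^+-\frac1{4\pi}\iint\frac{\chi(z)\chi(w)}{\lambda(z)}\,\ell_{z,w}\,d\tilde\omega_t(z,w)
\qquad\text{in }D .
\end{equation}

\begin{remark}\label{weak}\rm
The limit problem can also be written globally. Let $G$ be the Neumann Green's function. For $\psi\in C^2(\bar\Omega)$ with $\partial_\nu\psi=0$, let $H_\psi(x,y)$ be the symmetric part of $\nabla\psi(x)\cdot\nabla_xG(x,y)$. Then $\int q\nabla v\cdot\nabla\psi=\iint H_\psi\,q\,q$. The proof of Lemma \ref{stress} bounds this term for every bounded $q\ge0$ of mass at most $M$. By a partition of unity and polarization, $H_\psi$ is bounded. It is continuous off the diagonal, so
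\[
\frac d{dt}\int\psi\,d\mu_t=\int\Delta\psi\,d\mu_t^++\iint_{x\ne y}H_\psi\,d\omega_t+\mathcal D_t(\psi).
\]
Here $\mathcal D_t(\psi)$ is the limit of $\iint\theta(|x-y|/\delta)H_\psi\,q^\eps q^\eps$, and it is carried by $S_t$. In \cite[Section 8]{LSV} this term is expanded in terms of $\hat\mu$, $\hat\mu_b$ and the curvature of $\partial\Omega$. We neither use nor rederive that expansion.
\end{remark}

\section{The relation between the defect measures and the atoms.}

Put $\kappa(x)=8\pi$ for $x\in\Omega$ and $\kappa(x)=4\pi$ for $x\in\partial\Omega$. The main theorem of \cite{LSV} is the following.

\begin{theorem}\label{main}
For both regularizations and for a.e.\ $t\ge0$,
\[
\frac1{8\pi}\int_{S^1}d\hat\mu_t(\cdot,e)+\frac1{8\pi}\int_{\mathcal M}d\hat\mu_{b,t}(\cdot,\sigma)
=\sum_{x\in S_t}\beta_t^+(x)\delta_x .
\]
The right-hand side is the singular part of $\mu_t$ in case {\rm(I)} and of $\mu_t^+$ in case {\rm(II)}. Equivalently, by \eqref{marg},
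\begin{equation}\label{id}
\gamma_t(x)=\kappa(x)\beta_t^+(x)\qquad\text{for all }x\in S_t .
\end{equation}
\end{theorem}

The next statement contains the corollary drawn from it in \cite{LSV}.

\begin{corollary}\label{cor}
For a.e.\ $t$, at every $x\in S_t$ we have $\alpha\ge\kappa$ and
\[
\kappa\le\beta^-\le\sqrt{\kappa\alpha}\ \ \text{in case {\rm(I)}},\qquad
\beta^+=\alpha^2/\kappa\ \ \text{in case {\rm(II)}}.
\]
In particular, if $\alpha>\kappa$, then $\beta^-<\alpha$ in case {\rm(I)} and $\beta^+>\alpha$ in case {\rm(II)}.
\end{corollary}

\begin{proof}
Combine \eqref{id} with \eqref{ineq}. In case (I) this gives $(\beta^-)^2\le\kappa\alpha\le\alpha\beta^-$ and $\beta^-\le\alpha$. In case (II) it gives $\alpha^2=\kappa\beta^+\ge\kappa\alpha$.
\end{proof}

The theorem follows from a lemma that has nothing to do with chemotaxis.

\begin{lemma}\label{key}
Let $m_t$, $T_t$, $F_t$ be measures on $D$ with values in $[0,\infty)$, in the symmetric matrices and in $\mathbb R^2$, respectively. Assume that they are weakly measurable in $t$, with uniformly bounded total variations. Assume also that for each $\varphi\in C_c^\infty(D)$ the function $t\mapsto\int\varphi\,dm_t$ is Lipschitz, with derivative $\int\nabla^2\varphi:dT_t+\int\nabla\varphi\cdot dF_t$. Then, for a.e.\ $t$, we have $T_t(\{z\})=0$ at every atom $z$ of $m_t$.
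\end{lemma}

\begin{proof}
For $K(z,w)=\varphi_1(z)\varphi_2(w)$ the product rule gives
\begin{align*}
\Big[\iint K\,dm_t\,dm_t\Big]_{t_1}^{t_2}
={}&\int_{t_1}^{t_2}\!\!\iint\big(\nabla_z^2K:dT_t(z)+\nabla_zK\cdot dF_t(z)\big)\,dm_t(w)\,dt\\
&+\int_{t_1}^{t_2}\!\!\iint\big(\nabla_w^2K:dT_t(w)+\nabla_wK\cdot dF_t(w)\big)\,dm_t(z)\,dt .
\end{align*}
By linearity and density this holds for all $K\in C_c^\infty(D\times D)$. Fix $a\in C_c^\infty(D)$, a symmetric matrix $N$, and $k\in C_c^\infty(\mathbb R^2)$ with $\nabla^2k(0)=N$. For small $\rho>0$ take
\[
K(z,w)=\rho^2\,a(z)\,k\Big(\frac{z-w}\rho\Big).
\]
As $\rho\to0$, $K$ and $\nabla K$ tend to zero uniformly. The Hessians $\nabla_z^2K$ and $\nabla_w^2K$ stay bounded, and both converge at every point to $a(z)N\,\mathbf 1_{\{z=w\}}$. By dominated convergence,
\[
0=2\int_{t_1}^{t_2}\sum_{z\in D}a(z)\,m_t(\{z\})\,N:T_t(\{z\})\,dt .
\]
Since $t_1,t_2$ are arbitrary, the sum vanishes for a.e.\ $t$. One null set serves for all $a$ in a countable dense family and all $N$ in a basis. Outside this set the measure $\sum_zm_t(\{z\})T_t(\{z\})\delta_z$ is zero.
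\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{key} to \eqref{lim} in each of the finitely many charts. For a.e.\ $t$ we get $T_t(\{z\})=0$ whenever $z\in D$ and $x=\Phi(z)\in S_t$. Evaluate \eqref{trace} on $\{z\}$. A nondegenerate segment has no atoms, so only the pair $(z,z)$ contributes to the double integral. By \eqref{n},
\[
0=\lambda(z)\tr T_t(\{z\})=2\tilde\mu_t^+(\{z\})-\frac{\tilde\omega_t(\{(z,z)\})}{4\pi}
=2n\,\beta_t^+(x)-\frac{n^2\gamma_t(x)}{4\pi}.
\]
Since $\kappa(x)=8\pi/n$, this is \eqref{id}.
\end{proof}

\section{The two evolutions are different.}

Corollary \ref{cor} shows that the two limit problems differ at an atom of mass greater than $\kappa$. We check that the measures $\mu_t$ themselves then differ.

\begin{proposition}\label{diff}
Suppose that a limit of {\rm(I)} and a limit of {\rm(II)} coincide on an open time interval. Then, for a.e.\ $t$ in that interval, $\alpha_t(x)=\kappa(x)$ for all $x\in S_t$.
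\end{proposition}

\begin{proof}
First, $u>0$ in $(\Omega\times(0,\infty))\setminus S$. Indeed, $u\ge0$ solves there a linear parabolic equation with locally bounded coefficients. By the Harnack inequality \cite{AS}, such a solution vanishes in a backward cylinder below any of its zeros. Since $\Omega\setminus S_t$ is connected, one zero forces $u(\cdot,t)\equiv0$. The set of such times is closed in $(0,\infty)$ and open to the left. If it were not empty, it would contain all small $t$. But for small $t$ we have $S_t=\emptyset$, because $S$ is closed and $S_0=\emptyset$, and then $\int u=M>0$.

Now subtract the two equations for $u$ given by Proposition \ref{limit}. For a.e.\ $t$ in the interval,
\[
\nabla\cdot(u\nabla W)=0\qquad\text{in }\Omega\setminus S_t,
\]
where $W$ is the Neumann potential of $\sum(\alpha-\beta^-)\delta_x$ and $\beta^-$ comes from (I). Suppose that $\alpha>\kappa$ at some point. By Corollary \ref{cor} this nonnegative measure is not zero. So $W$ tends to $+\infty$ at its poles. Elsewhere it is $C^2$ up to the boundary, and $\Delta W$ is a positive constant.

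Let $O=\{x\in\Omega:W(x)<L\}$ with $L$ large. The flow $X_s$ of $-\nabla W$ maps $O$ injectively into itself for $s\ge0$, since $\partial_\nu W=0$ and $W$ decreases along orbits. Only finitely many orbits meet $S_t$, and along the others $u(X_s)\det DX_s$ is constant. Hence
\[
\int_O(L-W\circ X_1)\,u=\int_{X_1(O)}(L-W)\,u\le\int_O(L-W)\,u .
\]
But $W\circ X_1\le W$, with equality only where $\nabla W=0$. As $u>0$, we get $\nabla W=0$ in $O$. This contradicts $\Delta W>0$.
\end{proof}

\begin{remark}\rm
Atoms of mass greater than $\kappa$ do occur, by the localized second moment argument of Nagai \cite{N}. Let $x_0\in\Omega$. Let $\psi$ be smooth, equal to $|x-x_0|^2$ near $x_0$, positive elsewhere, and constant near $\partial\Omega$. With $H_\psi$ as in Remark \ref{weak},
\[
\Delta\psi\le4+C\psi^{1/2},\qquad H_\psi(x,y)\le-\frac1{2\pi}+C\big(\psi(x)^{1/2}+\psi(y)^{1/2}\big).
\]
Suppose that a limit of (II) has $\alpha=\kappa$ at all atoms for a.e.\ $t$. Then $\mu^+=\mu$, and $Z=\int\psi\,d\mu_t$ satisfies
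\[
Z'\le4M-\frac{M^2}{2\pi}+CZ^{1/2},
\]
with $C$ depending only on $\Omega$, $\psi$ and $M$. If $M>8\pi$ and $Z(0)$ is small, then $Z$ becomes negative, which is impossible. For such data, Proposition \ref{diff} shows that no limit of (I) equals a limit of (II).
\end{remark}

\end{document}
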